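\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newenvironment{sketch}{\begin{proof}[Sketch of Proof]}{\end{proof}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\price}{\mathsf{R}}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{The Exact Price of Decentralization in Detection\\ and the Bandwidth Needed to Minimize It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binary hypothesis testing over a directed network of $n$ nodes is considered. The price of decentralization is the ratio of the error probability at a node to that of the centralized test. For social learning with geometric weights, Huang and Wang bounded this price by a constant, assuming a reversible weight matrix and bounded non-lattice log-likelihood ratios. In this work, its exact asymptotics are determined without these assumptions, for both the Neyman-Pearson problem and the Bayes risk. The only moment condition is a finite variance in the Neyman-Pearson problem, and no lower moment suffices. The analysis also gives the price of estimating the geometric weights online, and the smallest price of any protocol, which was known for the Bayes risk under regularity conditions. It is then shown that the smallest price cannot in general be reached with short messages. On an even ring, linear protocols need $n/4+O(1)$ real numbers per link and round when the log-likelihood ratios have densities. When they take $q$ values, arbitrary protocols that serve all thresholds need $\frac n4\log_2q+O(\log n)$ bits. Both amounts are sufficient. With bidirectional links, one real number per link achieves the cube of the smallest price, up to two rounds of delay, whereas no linear protocol of bounded width achieves its $1.04$th power on all graphs.
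\end{abstract}

\section{Introduction}
In decentralized detection, the nodes of a network observe private streams of samples and talk to their neighbors once per sample. Every node has to decide which hypothesis generates the data. A standard method is \emph{social learning}~\cite{lalitha}, in which a node adds its new log-likelihood ratio (LLR) to its log-belief ratio and averages the result with those of its neighbors. With two hypotheses, one real number crosses each link per round.

Huang and Wang~\cite{HW} showed that a reweighted version of this rule has an error probability within a constant factor of the centralized one. Their bound requires a reversible weight matrix and bounded non-lattice LLRs. They left three problems open: a lower bound on this \emph{price of decentralization}, an analysis of the rule when its weights are estimated online, and the cost of communication. Two recent papers address the first problem for the Bayes risk. Scala \emph{et al.}~\cite{scala} found the exact price of social learning for Gaussian shifts. Carpentiero \emph{et al.}~\cite{carp} found the smallest price of any strategy when messages are unrestricted.

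Several questions remain. What is the price of social learning for general observations? What is the smallest price in the Neyman-Pearson problem? Can the smallest price be reached with messages as short as those of social learning, and if not, how long must they be?

\subsection{Contribution}
We first replace the upper bounds of~\cite[Theorems 4 and 5]{HW} by exact asymptotics. Theorem~\ref{thm:SL} gives the limiting price as a product with one factor for each node and each lag. It holds for every irreducible aperiodic weight matrix and for unbounded LLRs, and it identifies when the price is infinite. Theorem~\ref{thm:opt} gives the smallest price of any protocol. Theorem~\ref{thm:general} extends both results to lattice LLRs, such as those of identical Bernoulli sources, where the price depends on a phase that moves with time. Theorem~\ref{thm:est} proves the conjecture of~\cite[Section IV-B]{HW} that online estimation of the weights preserves the error exponent, for LLRs with finite moment generating functions, and gives the exact price. Theorem~\ref{thm:var} shows that our variance assumption cannot be replaced by a lower moment.

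We then show that short messages do not suffice for the smallest price. Theorem~\ref{thm:cut} is a cut-set bound in terms of the rank of a polynomial matrix of graph distances. Theorem~\ref{thm:ring} matches it on even rings, up to one real number or $O(\log n)$ bits. Thus the worst-case bandwidth is linear in the size of the network, although each node wants only one number. Theorem~\ref{thm:scalar} bounds from both sides what is lost with bounded bandwidth.

\subsection{Related Work}
Error exponents of consensus-based detection are studied in~\cite{bajovic,HW}, and geometric weighting of the likelihoods also appears in~\cite{bordignon}. The centralized exact asymptotics are classical~\cite{bahadur,strassen}. The proofs in~\cite{HW} use Esseen's expansion. We use local limit theorems~\cite{GK,stone} instead, which need fewer moments.

The closest works are~\cite{scala,carp}. The Gaussian Bayes case of Theorem~\ref{thm:SL} is essentially the formula of~\cite{scala}. The Bayes case of Theorem~\ref{thm:opt} is proved in~\cite{carp} for any finite number of hypotheses, assuming that the LLRs have densities and everywhere finite moment generating functions. The reduction to the samples that can reach a node in time is theirs. They also show that traditional social learning misses their limit. What we add to that limit is the Neyman-Pearson case, the removal of the regularity conditions for two hypotheses, and the bandwidth needed to attain it.

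Counting messages across a cut is a standard method in network function computation~\cite{appuswamy,kowshik}. There the function to be computed is prescribed. Here only an error probability is prescribed, and we must first show that it forces the nodes to compute certain sums without delay. Our one-number protocol is sum-product message passing~\cite{pearl} on a shortest-path tree rooted at a median, a choice familiar from network design~\cite{wong}.

\subsection{Paper Organization}
Section~\ref{sec:form} sets up the problem, and Section~\ref{sec:main} states the exact prices. Section~\ref{sec:est} treats estimated weights, and Section~\ref{sec:comm} treats communication. Section~\ref{sec:disc} examines the moment conditions, and Section~\ref{sec:conc} lists what remains open. Complete proofs are in the appendix.

\section{Problem Formulation and Preliminaries}\label{sec:form}
\subsection{Problem Formulation}
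The nodes $[n]=\{1,\dots,n\}$ form a strongly connected directed graph $G$. Let $d(i,j)$ be the number of links on a shortest route from $j$ to $i$, and let $\delta_{ij}=\max\{d(i,j)-1,0\}$.

In round $s$, node $j$ observes $X_j^{(s)}$, whose law is $P_{j,0}$ under $\mathcal H_0$ and $P_{j,1}$ under $\mathcal H_1$. Samples are independent across nodes and rounds. We write $P_0,P_1$ for the joint laws and $\E_0$ for expectation under $P_0$. Let
\[
L_j^{(s)}=\log\frac{dP_{j,1}}{dP_{j,0}}(X_j^{(s)}),\qquad h_t=\sum_{s=1}^t\sum_{j=1}^nL_j^{(s)},
\]
and let $L_j$ denote a generic copy of $L_j^{(s)}$. Node $j$ is \emph{informative} if $P_{j,0}\ne P_{j,1}$. The \emph{span} $\Delta$ is the largest positive number such that $\sum_jL_j\in y_0+\Delta\mathbb Z$ almost surely for some $y_0$. If there is no such number, we set $\Delta=0$. This is the non-lattice case, and one non-lattice $L_j$ is enough for it.

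\begin{definition}[Threshold Test and Price]
The threshold test $(\gamma,p)$ on a statistic $T$ decides $\mathcal H_0$ if $T<\gamma$, decides $\mathcal H_0$ with probability $p$ if $T=\gamma$, and otherwise decides $\mathcal H_1$. Let $\alpha$ and $\beta$ be its type-I and type-II error probabilities. In the Neyman-Pearson problem with level $\epsilon\in(0,1)$, $\err(T)$ is the least $\beta$ subject to $\alpha\le\epsilon$. For the Bayes risk with a positive prior $\xi$, $\err(T)$ is the infimum of $\xi_0\alpha+\xi_1\beta$. The price of a statistic $T_t$ at time $t$ is
\[
\price(T_t)=\err(T_t)/\err(h_t).
\]
\end{definition}

Every statement covers both criteria unless one is named. The following assumption is in force throughout, except in Theorem~\ref{thm:var}.

\begin{assumption}\label{as:obs}
For each $j$, the laws $P_{j,0}$ and $P_{j,1}$ are mutually absolutely continuous, and some node is informative. In the Neyman-Pearson problem, $\E_0L_j^2<\infty$ for all $j$.
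\end{assumption}

Let $\psi_j(x)=\log\E_0e^{xL_j}\in(-\infty,\infty]$, $\psi=\sum_j\psi_j$, and $D_j=-\E_0L_j=D_{\rm KL}(P_{j,0}\Vert P_{j,1})$. Since $\psi(0)=\psi(1)=0$ and $\psi$ is strictly convex on $[0,1]$, it has a unique minimizer $\theta\in(0,1)$. The \emph{reference measure} $\Q$, with expectation $\E$, is $P_0$ in the Neyman-Pearson problem. For the Bayes risk, it is the product of the tilted laws $e^{\theta L_j-\psi_j(\theta)}dP_{j,0}$.

The cost of giving weight $a$, instead of weight $1$, to one sample of node $j$ will turn out to be
\begin{equation}\label{eq:Psi}
\Psi_j(a)=\begin{cases}
\psi_j(1-a)+(1-a)D_j&\text{(Neyman-Pearson)},\\
(1-\theta)\psi_j(\theta a)+\theta\psi_j\big(1-(1-\theta)a\big)-\psi_j(\theta)&\text{(Bayes)}.
\end{cases}
\end{equation}
By Jensen's inequality, $\Psi_j(a)\in[0,\infty]$, and for an informative node it vanishes only at $a=1$. Put $w_j=\Psi_j(0)$, which equals $D_j$ or $-\psi_j(\theta)$. Then $w=\sum_jw_j$ is the centralized error exponent.

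\subsection{Social Learning Rule and General Protocols}
Let $W$ be an irreducible aperiodic stochastic matrix with $W_{ij}=0$ whenever $d(i,j)>1$, and let $\pi$ be its stationary distribution. The rule of~\cite{HW} starts from $\ell_i^{(0)}=0$ and sets
\begin{equation}\label{eq:rule}
\ell_i^{(t)}=\sum_jW_{ij}\big(\ell_j^{(t-1)}+r_jL_j^{(t)}\big),
\end{equation}
with the \emph{geometric weights} $r_j=1/\pi_j$.

\begin{definition}[Protocol]
The information of a node consists of its samples, the messages it has received, and a random seed that is independent of the samples and may be shared. In each round, every node observes its sample and then sends on each outgoing link a message that is a function of its information. Decisions are made after these messages arrive. The price of a protocol at node $i$ and time $t$ is the least error of any test based on the information of node $i$, divided by $\err(h_t)$.
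\end{definition}

\section{Main Results}\label{sec:main}
\subsection{The Price of Social Learning}
\begin{theorem}[Exact Price of Social Learning]\label{thm:SL}
If $\Delta=0$, then for every node $i$,
\[
\lim_{t\to\infty}\price(\ell_i^{(t)})=C_i^{\rm SL}\triangleq\exp\Bigg\{\sum_{\tau=1}^\infty\sum_{j=1}^n\Psi_j\bigg(\frac{[W^\tau]_{ij}}{\pi_j}\bigg)\Bigg\}\in[1,\infty].
\]
The limit is finite if and only if every term of the series is finite. If all nodes are informative, it equals $1$ if and only if the $i$th row of $W$ is $\pi$.
\end{theorem}
\begin{sketch}
The difference $\ell_i^{(t)}-h_t$ depends essentially on the last few rounds. The other rounds spread $h_t$ evenly near the threshold, so this difference acts as independent noise. See Appendices~\ref{pf:general} and~\ref{pf:cor}.
\end{sketch}

The limit does not depend on $\epsilon$ or $\xi$. For Gaussian shifts, $\Psi_j(a)=w_j(a-1)^2$.

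\begin{remark}[Dependence on the Spectral Gap]
Suppose, as in~\cite{HW}, that $|L_j|\le\bar L_j$ and that $W$ is reversible with second largest eigenvalue modulus $\rho$. Then $\psi_j''\le\bar L_j^2$, so $\Psi_j(a)\le\bar L_j^2(a-1)^2/2$. Also $\sum_j\pi_j([W^\tau]_{ij}/\pi_j-1)^2\le\rho^{2\tau}(1-\pi_i)/\pi_i$, see~\cite{DS}. Hence
\[
\log C_i^{\rm SL}\le\frac{\rho^2}{1-\rho^2}\cdot\frac{1-\pi_i}{\pi_i}\cdot\max_j\frac{\bar L_j^2}{2\pi_j}.
\]
The bounds in~\cite[Theorems 4 and 5]{HW} are of order $\rho/(1-\rho)$. The quadratic order, observed there for Gaussian samples, therefore holds for bounded LLRs as well.
\end{remark}

\subsection{The Smallest Price}
The LLR of the samples that can reach node $i$ by the end of round $t$ is
\[
S_{i,t}=\sum_{j=1}^n\sum_{s=1}^{t-\delta_{ij}}L_j^{(s)}.
\]

\begin{theorem}[Smallest Price of Any Protocol]\label{thm:opt}
Every protocol has price at least $\price(S_{i,t})$ at node $i$ and time $t$, and one protocol attains this bound for all $i$ and $t$. If $\Delta=0$, then
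\[
\lim_{t\to\infty}\price(S_{i,t})=C_i^*\triangleq\exp\Bigg\{\sum_{j=1}^n\delta_{ij}w_j\Bigg\}.
\]
If all nodes are informative, then $C_i^{\rm SL}>C_i^*$ unless the $i$th row of $W$ is $\pi$.
\end{theorem}
\begin{sketch}
A sample that has not arrived has weight $0$ and costs $\Psi_j(0)=w_j$. See Appendix~\ref{pf:cor}.
\end{sketch}

\subsection{Weighted Statistics and the Lattice Case}
Both limits are instances of one result. A \emph{weighted statistic} is
\begin{equation}\label{eq:T}
T_t=\sum_{j=1}^n\sum_{s=1}^tu_{j,s}\,v_{j,t+1-s}\,L_j^{(s)},
\end{equation}
where $u_{j,s}-1$ and $v_{j,s}-1$ are deterministic and $O(\kappa^s)$ for some $\kappa<1$. Its limiting perturbation is
\[
B=\sum_{j=1}^n\sum_{s=1}^\infty\big[(u_{j,s}-1)L_{j,s}+(v_{j,s}-1)L'_{j,s}\big],
\]
where $L_{j,s}$ and $L'_{j,s}$ are independent copies of $L_j$ under $\Q$.

For $\gamma\in\mathbb R$ and $p\in[0,1]$, define a random cut-off $N_{\gamma,p}$ as follows. If $\Delta=0$, it is $\gamma-B$. If $\Delta>0$, it is $\gamma-B$ rounded up to $\Delta\mathbb Z$, and raised by a further $\Delta$ with probability $p$ when $\gamma-B\in\Delta\mathbb Z$. For $c\ne0$, let $\Gamma_c=1/|c|$ if $\Delta=0$ and $\Gamma_c=\Delta/|e^{c\Delta}-1|$ otherwise. Finally, let
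\[
g(x)=\xi_0\Gamma_{-\theta}\,e^{-\theta x}+\xi_1\Gamma_{1-\theta}\,e^{(1-\theta)x}.
\]

\begin{theorem}[Exact Price of a Weighted Statistic]\label{thm:general}
Suppose that $u\equiv1$ or that every $\psi_j$ is finite on $\mathbb R$. Let $C=\exp\sum_{j,s}[\Psi_j(u_{j,s})+\Psi_j(v_{j,s})]$, which is finite if and only if every term is finite.
\begin{enumerate}
\item If $\Delta=0$ or $C=\infty$, then $\price(T_t)\to C$.
\item Let $\Delta>0$ and $C<\infty$. In the Neyman-Pearson problem, let $(x_t,p_t)$ be the optimal test on $h_t$, with $x_t\in ty_0+\Delta\mathbb Z$. Then
\[
\price(T_t)=\frac{\E e^{N_{\gamma,p}}}{1-p_t+p_te^\Delta}+o(1),\quad\text{where $(\gamma,p)$ solves }\E N_{\gamma,p}=\Delta p_t .
\]
For the Bayes risk, with $x_t=ty_0\bmod\Delta$,
\[
\price(T_t)=\frac{\inf_{\gamma,p}\E\,g(x_t+N_{\gamma,p})}{\min_{y\in\Delta\mathbb Z}g(x_t+y)}+o(1).
\]
In both cases, all limit points of $\price(T_t)$ lie in $[e^{-2\Delta}C,e^{2\Delta}C]$.
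\end{enumerate}
\end{theorem}
\begin{sketch}
We condition on the first and last $t^{1/4}$ rounds and apply the local limit theorem to the rest. This locates the optimal threshold within $o(1)$ and evaluates the error probabilities. See Appendix~\ref{pf:general}.
\end{sketch}

The lattice case is qualitatively different. If $B$ stays in an interval shorter than $\Delta$, then $N_{\gamma,p}$ takes at most two adjacent values, and the Neyman-Pearson price tends to $1$ even if $B\neq0$.

\section{Learning with Estimated Geometric Weights}\label{sec:est}
When $\pi$ is unknown, it is proposed in~\cite{HW} to run the iteration $\hat\pi^{(s)}=\hat\pi^{(s-1)}W$ from a positive row vector $\hat\pi^{(0)}$. After $T_{\sf E}\ge0$ preliminary steps the iteration continues alongside~\eqref{eq:rule}, and round $t$ uses $r_j=1/\hat\pi_j^{(T_{\sf E}+t-1)}$. Let $\hat\ell_i^{(t)}$ be the resulting statistic, and let $\varsigma=\sum_j\hat\pi^{(0)}_j$.

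\begin{theorem}[Price of Online Estimation]\label{thm:est}
Suppose that every $\psi_j$ is finite on $\mathbb R$. Then $\price(\hat\ell_i^{(t)})$ is bounded, so the centralized error exponent is achieved. If $\Delta=0$, then
\[
\lim_{t\to\infty}\price(\hat\ell_i^{(t)})=C_i^{\rm SL}\exp\Bigg\{\sum_{s=T_{\sf E}}^\infty\sum_{j=1}^n\Psi_j\bigg(\frac{\varsigma\pi_j}{\hat\pi_j^{(s)}}\bigg)\Bigg\}<\infty .
\]
\end{theorem}
\begin{sketch}
Estimation distorts the weights of the first rounds, and consensus distorts those of the last rounds. Theorem~\ref{thm:general} allows both. See Appendix~\ref{pf:cor}.
\end{sketch}

Section~\ref{sec:disc} shows that some condition on $\psi_j$ is needed, even when $\pi$ is known.

\section{The Cost of Communication}\label{sec:comm}
\subsection{Attaining the Smallest Price}
A protocol is \emph{linear of width $k$} if every message consists of $k$ real numbers, each a linear combination of the sender's LLRs and the numbers it has received. The coefficients are deterministic and may vary with time. Memory and decision rules are unrestricted. Rule~\eqref{eq:rule} has width $1$. A protocol, linear or not, has \emph{rate $b$} if every message is taken from a prescribed set of at most $2^b$ values.

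A protocol is \emph{optimal at node $i$} if its price there is $(1+o(1))\price(S_{i,t})$. It is \emph{uniformly optimal} if this holds for every $\epsilon$ or, for the Bayes risk, for every $\xi$. The latter is the natural requirement for a rule that forms beliefs, where $\epsilon$ and $\xi$ affect only the threshold.

\begin{theorem}[Cut-Set Bound]\label{thm:cut}
Let $A\subset[n]$, and let $\partial A$ be the set of links entering $A$. Let $J\subset[n]\setminus A$ be such that the columns of $[z^{\delta_{ij}}]_{i\in A,j\in J}$ are linearly independent over the rational functions of $z$.
\begin{enumerate}
\item Suppose that $L_j$ has a density for each $j\in J$. If a linear protocol of width $k$ is optimal at all nodes of $A$, for a single $\epsilon$ or a single $\xi$, then $k|\partial A|\ge|J|$.
\item Let $q_j\le\infty$ be the number of points in the support of $L_j$. If a protocol of rate $b$ is uniformly optimal at all nodes of $A$, then $b|\partial A|\ge\sum_{j\in J}\log_2q_j$.
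\end{enumerate}
\end{theorem}
\begin{sketch}
An optimal node must know on which side of the threshold $S_{i,t}$ lies, and a uniformly optimal node must know $S_{i,t}$ itself. By the rank condition, these sums determine the LLRs observed in $J$. See Appendix~\ref{pf:cut}.
\end{sketch}

\begin{theorem}[Bandwidth of the Ring]\label{thm:ring}
Let $G$ be a bidirectional ring with an even number $n\ge4$ of nodes.
\begin{enumerate}
\item If all $L_j$ have densities, the least width of a linear protocol that is optimal at all nodes is $\lceil n/4\rceil$ or $\lceil n/4\rceil+1$.
\item If all $L_j$ have the same support of $q<\infty$ points, the least rate $b^*$ of a protocol that is uniformly optimal at all nodes satisfies
\[
\frac n4\log_2q\le b^*\le\Big\lceil\frac n4\Big\rceil\log_2q+q\log_2(n+1).
\]
\end{enumerate}
\end{theorem}
\begin{sketch}
Half of the ring has two incoming links and a distance matrix of full rank. Conversely, a node can update $S_{i,t}$ from one number per neighbor and the LLR of the opposite node. See Appendix~\ref{pf:ring}.
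\end{sketch}

Forwarding every LLR has width at most $n-1$ on any graph. The worst-case width over graphs with $n$ nodes is therefore $\Theta(n)$. For identical Bernoulli sources on an even ring, $b^*=n/4+O(\log n)$.

\subsection{Bounded Bandwidth}
\begin{theorem}[Price with Bounded Width]\label{thm:scalar}
Suppose that all links are bidirectional and $\Delta=0$.
\begin{enumerate}
\item There is a linear protocol of width $1$ whose price at every node $i$ has limit superior at most $e^{2w}(C_i^*)^3$. If $G$ is a tree, this protocol is optimal at all nodes.
\item For all $k$ and $K$, there is a graph with Gaussian observations on which every linear protocol of width $k$ has a node $i$ whose price has limit superior at least $e^{Kw}(C_i^*)^{1.04}$.
\end{enumerate}
\end{theorem}
\begin{sketch}
The first part uses a spanning tree. The second uses a graph whose distance matrix across a small cut is far from every matrix of low rank. See Appendix~\ref{pf:scalar}.
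\end{sketch}

The factor $e^{Kw}$ corresponds to $K$ rounds of delay. The protocol in the first part requires a one-time choice of a spanning tree, and no moment condition beyond Assumption~\ref{as:obs}.

\section{Discussions and Extensions}\label{sec:disc}
\subsection{Social Learning Can Have an Infinite Price}
Consider a ring with weight $1/3$ on each node and its two neighbors. Let the samples be exponential with rate $1$ under $\mathcal H_0$ and rate $2$ under $\mathcal H_1$. Then $L_j=\log2-X_j$, and $\psi_j(x)<\infty$ exactly when $x>-1$. The newest sample of node $i$ has weight $n/3$ in $\ell_i^{(t)}$. By Theorem~\ref{thm:SL}, the Neyman-Pearson price is infinite for $n\ge6$, while $C_i^*$ is finite.

Even the exponent can be lost. The threshold is $-tn(1-\log2)+o(t)$. Under $\mathcal H_1$, the terms other than the newest sample sum to $tn(\log2-\frac12)+o(t)$ with high probability. A type-II error then occurs if that sample exceeds $3t/2+o(t)$, which has probability $e^{-3t+o(t)}$. The exponent is thus at most $3$, which is below the centralized value $n(1-\log2)$ for $n\ge10$. Hence~\cite[Theorem 2]{HW} needs a condition on the moment generating functions, which its proof uses implicitly.

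\subsection{The Variance Assumption}
\begin{theorem}[No Lower Moment Suffices]\label{thm:var}
For every $\epsilon\in(0,1)$, there is a model on a path of three nodes with $\E_0|L_j|^a<\infty$ for all $j$ and all $0<a<2$, in which the Neyman-Pearson price of every protocol at one node is unbounded in $t$.
\end{theorem}
\begin{sketch}
Rare large jumps make the optimal threshold move by an unbounded amount in a single round. See Appendix~\ref{pf:var}.
\end{sketch}

\section{Conclusion}\label{sec:conc}
For two hypotheses, we have determined the exact price of social learning, with known or estimated weights, and the smallest price of any protocol. One number per link attains the smallest price on a tree, while about $n/4$ numbers are needed on an even ring.

Several problems remain open. We do not know the least bandwidth of an arbitrary graph, or the best exponent between $1.04$ and $3$ in Theorem~\ref{thm:scalar}. Our bound in bits assumes that one protocol serves all levels or all priors, and we have not proved it for a protocol tailored to a single one. We have also not treated more than two hypotheses.

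\appendix
\section{Proofs}
The letter $K$ denotes finite constants that do not depend on $t$.

\subsection{Proof of Theorem~\ref{thm:general}}\label{pf:general}
Under $\Q$, the sum $\sum_jL_j$ has a mean $\bar y$ and a variance $\sigma^2\in(0,\infty)$. For the Bayes risk, $\bar y=\psi'(\theta)=0$, and all moments are finite because $\theta\in(0,1)$. Let $\nu$ be Lebesgue measure if $\Delta=0$, and let it put mass $\Delta$ on each point of $\Delta\mathbb Z$ otherwise. Let $\varphi$ be the standard normal density. We use two classical results.

\begin{lemma}[Local Limit Theorem~\cite{GK,stone}]\label{lem:llt}
For every $K$,
\[
\sigma\sqrt t\,\Q\{h_t\in x+I\}-\varphi\Big(\frac{x-t\bar y}{\sigma\sqrt t}\Big)\nu(I)\to0
\]
uniformly over intervals $I\subset[-K,K]$ and over $x\in\mathbb R$, with $x$ restricted to $ty_0+\Delta\mathbb Z$ if $\Delta>0$. In particular, for all intervals $I$,
\begin{equation}\label{eq:conc}
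\Q\{h_t\in I\}\le K(1+|I|)/\sqrt t .
\end{equation}
\end{lemma}

\begin{lemma}[L\'evy~\cite{levy}]\label{lem:levy}
Suppose that a series of independent random variables converges almost surely. If the product over its terms of the largest point mass is zero, then its sum has no atoms.
\end{lemma}

Let $x_t$ satisfy $(x_t-t\bar y)/(\sigma\sqrt t)\to\lambda\in\mathbb R$, with $x_t\in ty_0+\Delta\mathbb Z$ if $\Delta>0$. Put $\zeta_t=\varphi(\lambda)/(\sigma\sqrt t)$ and $\chi_{\gamma,p}(y)=\ind\{y<\gamma\}+p\ind\{y=\gamma\}$.

\begin{lemma}\label{lem:main}
Let $c>0$, $\chi=\chi_{\gamma,p}(T_t-x_t)$, and $N=N_{\gamma,p}$. Uniformly over bounded $\gamma$ and $p\in[0,1]$,
\begin{align}
\E\chi-\Q\{h_t<x_t\}&=\zeta_t\big(\E N+o(1)\big),\label{eq:a}\\
\E\big[e^{c(h_t-x_t)}\chi\big]&=\zeta_t\big(\Gamma_c\E e^{cN}+o(1)\big),\label{eq:b}\\
\E\big[e^{-c(h_t-x_t)}(1-\chi)\big]&=\zeta_t\big(\Gamma_{-c}\E e^{-cN}+o(1)\big).\label{eq:c}
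\end{align}
If the expectation on the right is infinite, this means that the left side divided by $\zeta_t$ tends to infinity.
\end{lemma}

\begin{proof}
\emph{Step 1: Splitting the rounds.} Let $m=\lfloor t^{1/4}\rfloor$. Call the first $m$ and last $m$ rounds \emph{outer}, and the others \emph{inner}. Write $T_t-h_t=B'_t+B''_t$, where $B'_t$ collects the outer rounds. The coefficients in $B''_t$ are $O(\kappa^m)$, so the event $\mathcal B_t=\{|B''_t|>1/t\}$ has probability $o(1/t)$ by Markov's inequality. For $s\le m$, identify $L_j^{(s)}$ with $L_{j,s}$ and $L_j^{(t+1-s)}$ with $L'_{j,s}$. Under this coupling, $B'_t\to B$ in $L^1$.

\emph{Step 2: Exponential moments.} Fix a real $a$. The variables $e^{aB}$, $e^{aB'_t}$, and $e^{aB''_t}$ are products of independent factors of the form $e^{xL_j}$. If a factor of $e^{aB}$ has infinite mean, so does $e^{aB}$.

Otherwise, for each $j$, all the exponents $x$ that occur lie in a fixed compact interval that contains $0$ and on which $\E e^{xL_j}<\infty$. This is clear if $\psi_j$ is finite. If $u\equiv1$, it holds because the exponents are the numbers $a(v_{j,s}-1)$, which tend to zero. Since $(e^{xL_j}-1)/x$ is monotone in $x$, we have $\E|e^{xL_j}-1|\le K|x|$ on this interval. Independent factors $Z_l$ satisfy
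\[
\E\Big|\prod_lZ_l-1\Big|\le\exp\Big(\sum_l\E|Z_l-1|\Big)-1 .
\]
It follows that $\E e^{aB}$ is finite and equals the product of the means of its factors, and that
\begin{equation}\label{eq:mom}
\E|e^{aB''_t}-1|=o(1/t),\qquad e^{aB'_t}\to e^{aB}\ \text{ in }L^1 .
\end{equation}
For the last claim, the factors from a fixed number of rounds at either end converge by dominated convergence. The product of the remaining factors is uniformly close to $1$ in $L^1$ when that number is large.

\emph{Step 3: Conditioning on the outer rounds.} Let $\nu_t$ be $\zeta_t^{-1}$ times the conditional law of $h_t-x_t$ given the outer samples. The outer part of $h_t$ is $o(\sqrt t)$ in probability. Lemma~\ref{lem:llt}, applied to the inner rounds, gives
\[
\sup_{I\subset[-K,K]}|\nu_t(I)-\nu(I)|\to0\ \text{ in probability},\qquad \nu_t(I)\le K(1+|I|).
\]
Let $f_{\gamma,p}(y)$ be one of the functions
\[
\chi_{\gamma,p}(y)-\ind\{y<0\},\qquad e^{cy}\chi_{\gamma,p}(y),\qquad e^{-cy}(1-\chi_{\gamma,p}(y)).
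\]
Up to sign, each is a mixture of indicators of intervals, and its tail is controlled by the bound on $\nu_t(I)$. Hence $\int f_{\gamma,p}\,d(\nu_t-\nu)\to0$ in probability, uniformly for bounded $\gamma$. For all $\gamma$, its integrals against $\nu_t$ and $\nu$ are bounded in absolute value by $K(1+|\gamma|)$, $Ke^{c\gamma}$, and $Ke^{-c\gamma}$, respectively.

Now substitute $\gamma-B'_t$ for $\gamma$ and take expectations. This is justified by the uniform integrability in Steps 1 and 2 whenever the relevant moment of $B$ is finite. Direct integration shows that $\int f_{\gamma-B,p}\,d\nu$ is the conditional mean, given $B$, of $N$, $\Gamma_ce^{cN}$, and $\Gamma_{-c}e^{-cN}$, respectively. We obtain \eqref{eq:a}--\eqref{eq:c} with $T'_t=h_t+B'_t$ in place of $T_t$ and $B'_t$ in place of $B$.

\emph{Step 4: Restoring the inner perturbation.} If only finitely many weights of informative nodes differ from $1$, then $B''_t=0$ and $B'_t=B$ for large $t$, and we are done.

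Otherwise, $B$ contains infinitely many nonzero multiples of copies of one nondegenerate variable. By Lemma~\ref{lem:levy} it has no atoms, so $\Q\{\gamma-B\in\Delta\mathbb Z\}=0$. Consequently, if $\gamma_t\to\gamma$, the expectations on the right, formed with $\gamma_t$, $B'_t$, and any $p$, converge to those formed with $\gamma$ and $B$. Thus, uniformly for bounded $\gamma$, replacing $B'_t$ by $B$ or shifting $\gamma$ by $1/t$ changes them by $o(1)$. Outside $\mathcal B_t$,
\[
\chi_{\gamma-1/t,p}(T'_t-x_t)\le\chi\le\chi_{\gamma+1/t,p}(T'_t-x_t).
\]
The event $\mathcal B_t$ contributes $o(1/t)$ to~\eqref{eq:a}. In~\eqref{eq:b}, all three integrands are at most $Ke^{-cB'_t}(1+e^{-cB''_t})$. By independence and~\eqref{eq:mom}, the expectation of this bound on $\mathcal B_t$ is also $o(1/t)$. The argument for~\eqref{eq:c} is symmetric. Since $1/t=o(\zeta_t)$, the three formulas follow.

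\emph{Step 5: Infinite moments.} Suppose that $\E e^{-cB}=\infty$. Fix $M$, and restrict the left side of~\eqref{eq:b} to $\{|B'_t|<M\}\setminus\mathcal B_t$. There $\chi\ge\chi_{\gamma-1,0}(T'_t-x_t)$, and the resulting integrand is bounded, so dropping the exclusion of $\mathcal B_t$ costs $o(1/t)$. By Step 3 and Fatou's lemma, the limit inferior of the left side divided by $\zeta_t$ is at least $K^{-1}\E[e^{-cB};|B|<M]$, with $K$ independent of $M$. Let $M\to\infty$. Again~\eqref{eq:c} is symmetric.
\end{proof}

\emph{Neyman-Pearson problem.} Let $(x_t,p_t)$ be the optimal centralized test, with $x_t$ an $(1-\epsilon)$-quantile of $h_t$. By the central limit theorem, $x_t$ has the required form. Applying~\eqref{eq:a} to $h_t$ itself gives
\[
1-\epsilon-\Q\{h_t<x_t\}=\zeta_t(\Delta p_t+o(1)).
\]
The best threshold test on $T_t$ has type-I error exactly $\epsilon$. Write its threshold as $x_t+\gamma_t$ and its cut-off as $N_t$. Since $\E N_{\gamma,p}\to\pm\infty$ as $\gamma\to\pm\infty$, equation~\eqref{eq:a} and monotonicity in $\gamma$ show that $\gamma_t$ is bounded. Then~\eqref{eq:a} gives $\E N_t=\Delta p_t+o(1)$. The type-II error is $\E[e^{h_t}\chi]$, so~\eqref{eq:b} with $c=1$ gives
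\[
\err(T_t)=e^{x_t}\zeta_t\big(\Gamma_1\E e^{N_t}+o(1)\big),\qquad
\err(h_t)=e^{x_t}\zeta_t\big(\Gamma_1(1-p_t+p_te^\Delta)+o(1)\big).
\]
By Step 2 and~\eqref{eq:Psi}, $\E e^{\E B-B}=C$. If $C=\infty$, the price therefore diverges. If $\Delta=0$, then $\gamma_t=\E B+o(1)$, and the price tends to $C$.

Let $\Delta>0$ and $C<\infty$. The variables $N_{\gamma,p}$ can be coupled so as to increase with $(\gamma,p)$ in lexicographic order. Their mean takes every real value, because $p$ interpolates its jumps in $\gamma$. Two of them whose means differ by $o(1)$ thus differ by $o(1)$ in $L^1$. Since $e^{N_{\gamma,p}}\le Ke^{-B}$ for bounded $\gamma$, their exponential moments also differ by $o(1)$. This proves the stated formula. Finally, $N_{\gamma,p}-(\gamma-B)\in[0,\Delta]$, so $\E e^{N-\E N}$ is within a factor $e^{\pm\Delta}$ of $C$. The same holds for $B=0$ with $1$ in place of $C$, which gives the bound on the limit points.

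\emph{Bayes risk.} Take $x_t$ as in the theorem, or $x_t=0$ if $\Delta=0$, so that $\lambda=0$. By change of measure,
\[
\alpha=e^{t\psi(\theta)}\E[e^{-\theta h_t}(1-\chi)],\qquad\beta=e^{t\psi(\theta)}\E[e^{(1-\theta)h_t}\chi].
\]
By~\eqref{eq:b} and~\eqref{eq:c}, uniformly for bounded $\gamma$, the risk is
\begin{equation}\label{eq:risk}
e^{t\psi(\theta)}\zeta_t\big(\E\,g(x_t+N_{\gamma,p})+o(1)\big).
\end{equation}
The error $\beta$ increases with $\gamma$, and its normalized value in~\eqref{eq:b} is arbitrarily large when $\gamma$ is a large constant. The same holds for $\alpha$ when $\gamma$ is very negative. The infimum may therefore be restricted to bounded $\gamma$, or else the normalized risk diverges for all thresholds. The latter happens exactly when $\E e^{\theta B}$ or $\E e^{-(1-\theta)B}$ is infinite. Dividing by the case $B=0$ gives the lattice formula.

Elementary minimization, Step 2, and~\eqref{eq:Psi} give
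\[
\frac{\min_\gamma\E\,g(\gamma-B)}{\min_xg(x)}=\big(\E e^{\theta B}\big)^{1-\theta}\big(\E e^{-(1-\theta)B}\big)^\theta=C .
\]
This proves the first part. Rounding changes $g$ by a factor of at most $e^{\pm\Delta}$, which gives the bound on the limit points. Under both criteria, the finiteness criterion for $C$ follows from Step 2.\hfill$\square$

\subsection{Proofs of Theorems~\ref{thm:SL}, \ref{thm:opt}, and~\ref{thm:est}}\label{pf:cor}
Unrolling~\eqref{eq:rule} gives~\eqref{eq:T} with $u\equiv1$ and $v_{j,\tau}=[W^\tau]_{ij}/\pi_j$. These weights tend to $1$ geometrically because $W$ is irreducible and aperiodic. Theorem~\ref{thm:general} gives the limit in Theorem~\ref{thm:SL}. If all nodes are informative, $C_i^{\rm SL}=1$ forces $v_{j,1}=1$ for all $j$. Conversely, if the $i$th row of $W$ is $\pi$, so is that of every $W^\tau$.

For Theorem~\ref{thm:opt}, induction on $t$ shows that the information of node $i$ is a function of the seed and the samples $X_j^{(s)}$ with $s\le t-\delta_{ij}$. Their LLR is $S_{i,t}$, so the Neyman-Pearson lemma gives the lower bound. Forwarding each $L_j^{(s)}$ along a shortest-path tree rooted at $j$ attains it. The statistic $S_{i,t}$ is~\eqref{eq:T} with $u\equiv1$ and $v_{j,\tau}=\ind\{\tau>\delta_{ij}\}$, which gives the limit. Since $[W^\tau]_{ij}=0$ for $1\le\tau\le\delta_{ij}$,
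\[
\log\frac{C_i^{\rm SL}}{C_i^*}=\sum_j\sum_{\tau>\delta_{ij}}\Psi_j\bigg(\frac{[W^\tau]_{ij}}{\pi_j}\bigg).
\]
If this vanishes and all nodes are informative, then $W_{ij}=\pi_j$ whenever $d(i,j)\le1$. These entries sum to $1$, so the $i$th row of $W$ is $\pi$.

For Theorem~\ref{thm:est}, every $\hat\pi^{(s)}$ is positive, and $\hat\pi^{(s)}\to\varsigma\pi$ geometrically. Hence $\varsigma\hat\ell_i^{(t)}$ is~\eqref{eq:T} with $v$ as for Theorem~\ref{thm:SL} and $u_{j,s}=\varsigma\pi_j/\hat\pi_j^{(T_{\sf E}+s-1)}$. Scaling does not affect threshold tests, so Theorem~\ref{thm:general} applies.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:cut}}\label{pf:cut}
We include all randomization of tests in the seed. We first record what optimality at node $i$ implies.

Write $S=S_{i,t}$, and let $\gamma$ be the threshold of the optimal test on $S$. For the Bayes risk, $\gamma=\log(\xi_0/\xi_1)$. Let $\mathcal D$ be the event that this test disagrees with the best test of node $i$. In the Neyman-Pearson problem, both tests are taken with type-I error exactly $\epsilon$. The difference of their errors is
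\[
\E_0\big[|e^S-e^\gamma|;\mathcal D\big],
\]
multiplied by $\xi_1$ for the Bayes risk.

In the Neyman-Pearson problem, $\err(S)\le\E_0[e^S;S\le\gamma]\le Ke^\gamma/\sqrt t$ by~\eqref{eq:conc}. For the Bayes risk, $\err(S)\le Ke^{t\psi(\theta)}/\sqrt t$ by~\eqref{eq:risk}, and $dP_0/d\Q=e^{-\theta S+t\psi(\theta)+O(1)}$ on the samples that can reach $i$. Optimality therefore implies, for all fixed $0<\eta<M<\infty$,
\begin{equation}\label{eq:agree}
\Q\{\mathcal D,\ \eta\le|S-\gamma|\le M\}=o(t^{-1/2}).
\end{equation}
In the Neyman-Pearson problem, this also holds with $M=\infty$.

\begin{lemma}[Reconstruction]\label{lem:rec}
If a protocol is uniformly optimal at node $i$, that node can compute an estimate $\hat S$ of $S$ such that, for all $\eta,M>0$,
\begin{align*}
\Q\{|\hat S-S|>\eta\}&=o(1)&&\text{(Neyman-Pearson)},\\
\Q\{|\hat S-S|>\eta,\ |S|\le M\}&=o(t^{-1/2})&&\text{(Bayes)}.
\end{align*}
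\end{lemma}
\begin{proof}
For the Bayes risk, let $\hat S$ be the LLR of the information of node $i$. Its best test for each prior compares $\hat S$ with $\gamma$. If $|\hat S-S|>\eta$, some $\gamma\in\frac\eta4\mathbb Z$ lies strictly between $S$ and $\hat S$, at a distance from $S$ in $[\eta/4,\eta/2]$. When $|S|\le M$, only finitely many such $\gamma$ arise. Sum~\eqref{eq:agree} over them.

In the Neyman-Pearson problem, let $V$ and $\hat V$ be the randomized probability integral transforms, under $P_0$, of $S$ and of the LLR of the information of node $i$. Both are uniform on $(0,1)$. At level $1-x$, the two optimal tests decide $\mathcal H_0$ on $\{V\le x\}$ and $\{\hat V\le x\}$. Let $\mathcal D_x$ be the event that they disagree. Let $\gamma(x)$ be the $x$-quantile of $S$, so that $S=\gamma(V)$, and set $\hat S=\gamma(\hat V)$.

Fix $a,\rho>0$ and put $\varrho=\rho/\sqrt t$. The function
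\[
f_t(x)=\sqrt t\,\Q\{\mathcal D_x,\ |S-\gamma(x)|\ge\eta/2,\ |\hat V-x|\le\varrho\}
\]
is at most $2\rho$, and it tends to zero for each $x$ by~\eqref{eq:agree}. Hence $\int_0^1f_t\to0$.

Let $\mathcal G$ be the event that $\hat V\in[a,1-a]$ and $\gamma(\hat V+\varrho)-\gamma(\hat V-\varrho)\le\eta/2$. Suppose that $\mathcal G$ occurs and $|\hat S-S|>\eta$. Then every $x$ within $\varrho$ of $\hat V$ has $|S-\gamma(x)|>\eta/2$. In particular, $V$ is outside this interval, so $\mathcal D_x$ occurs for the half of it that faces $V$. By Fubini's theorem,
\[
\rho\,\Q\{\mathcal G,\ |\hat S-S|>\eta\}\le\int_0^1f_t\to0 .
\]
By Markov's inequality and the monotonicity of $\gamma(\cdot)$, for large $t$,
\[
\Q(\mathcal G^c)\le2a+\frac{4\varrho}{\eta}\big[\gamma(1-a/2)-\gamma(a/2)\big]\le2a+K_a\rho/\eta,
\]
where the last step uses the central limit theorem. Let $\rho\to0$ and then $a\to0$.
\end{proof}

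\emph{A window of samples.} Let $\bar\delta=\max_{i,j}\delta_{ij}$, and fix an integer $H$. The \emph{block} consists of the samples of the nodes in $J$ in rounds $t+1,\dots,t+H$. Let $\mathbf x\in\mathbb R^{|J|H}$ be their LLRs, and let $\Omega$ consist of the seed and all other samples. The vector $\mathbf S=(S_{i,t+\tau})_{i\in A,\,1\le\tau\le H+\bar\delta}$ has the form
\[
\mathbf S=\mathbf F\mathbf x+\mathbf c(\Omega),
\]
where the matrix $\mathbf F$ does not depend on $t$.

The map $\mathbf F$ is injective. Indeed, put $x_j(z)=\sum_{s=1}^Hx_{j,s}z^s$. The increments of $(\mathbf F\mathbf x)_{i,\tau}$ in $\tau$ are the coefficients of $\sum_{j\in J}z^{\delta_{ij}}x_j(z)$. By the rank condition, these polynomials all vanish only if $\mathbf x=0$.

The \emph{transcript} consists of the messages on $\partial A$ in rounds $t+1,\dots,t+H+\bar\delta$. The information of the nodes of $A$ in these rounds is determined by $\Omega$ and the transcript.

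\emph{Proof of the first part.} Suppose that $k|\partial A|<|J|$, and choose $H$ with $k|\partial A|(H+\bar\delta)<|J|H$. Given $\Omega$, the transcript is an affine function of $\mathbf x$ with a deterministic linear part. Its kernel contains a unit vector $\mathbf e_t$. Since $\mathbf F$ is injective, along a subsequence there is a fixed pair $(i,\tau)$ with
\[
0<a_0\le|(\mathbf F\mathbf e_t)_{i,\tau}|\le a_1 .
\]
Let $f$ be the density of $\mathbf x$ under $\Q$. Translation is continuous in $L^1$, so we can fix $\rho>0$ such that
\[
f_{\min}(\mathbf x)=\min\{f(\mathbf x),f(\mathbf x+\rho\mathbf e_t)\}
\]
has integral at least $1/4$ over a fixed ball, for all $t$. Put $\eta=\rho a_0/4$ and $M=\rho a_1$.

Node $i$ makes the same decision at time $t+\tau$ for $\mathbf x$ and $\mathbf x+\rho\mathbf e_t$. Suppose that the midpoint of the two corresponding values of $S_{i,t+\tau}$ is within $\eta$ of the threshold $\gamma$. The two values then lie on opposite sides of $\gamma$, at distances in $[\eta,M]$, so the event in~\eqref{eq:agree} occurs for one of them.

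The variable $\mathbf c(\Omega)_{i,\tau}$ is $h_{t-\bar\delta}$ plus a bounded number of independent LLRs. Moreover, $\Delta=0$ and $\gamma=t\bar y+O(\sqrt t)$. By Lemma~\ref{lem:llt}, the midpoint condition has probability at least $1/(K\sqrt t)$, uniformly for $\mathbf x$ in the ball. Integrating against $f_{\min}$ shows that the probability in~\eqref{eq:agree} is at least $1/(8K\sqrt t)$, a contradiction.

\emph{Proof of the second part.} Let $\hat{\mathbf S}$ collect the estimates of Lemma~\ref{lem:rec}. Let $\mathcal C_t$ be the sure event in the Neyman-Pearson problem, and $\{|h_{t-\bar\delta}|\le1+\Delta\}$ for the Bayes risk. In the latter case, $\Q(\mathcal C_t)\ge1/(K\sqrt t)$ by Lemma~\ref{lem:llt}, and $\mathbf S$ is tight given $\mathcal C_t$. In both cases, Lemma~\ref{lem:rec} gives
\[
\Q\{\|\hat{\mathbf S}-\mathbf S\|_\infty>\eta\mid\mathcal C_t\}\to0 .
\]
The event $\mathcal C_t$ depends only on $\Omega$, which is independent of the block. We can therefore fix a value of $\Omega$ for each $t$ such that the block is \emph{good}, meaning $\|\hat{\mathbf S}-\mathbf S\|_\infty\le\eta$, with probability tending to $1$. Two good blocks with the same transcript satisfy $\|\mathbf F(\mathbf x-\mathbf x')\|_\infty\le2\eta$. Hence $\|\mathbf x-\mathbf x'\|_\infty\le K_{\mathbf F}\eta$, with $K_{\mathbf F}$ depending only on $\mathbf F$.

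For each $j\in J$, take a finite number $q'_j\le q_j$ of intervals that have positive probability under the law of $L_j$ and are separated by some $\rho>0$. Choose $\eta<\rho/K_{\mathbf F}$. The products of these intervals form $\prod_j(q'_j)^H$ cells, each of fixed positive probability. For large $t$, every cell contains a good block, and these blocks have distinct transcripts. Therefore
\[
H\sum_{j\in J}\log_2q'_j\le b|\partial A|(H+\bar\delta).
\]
Let $H\to\infty$ and $q'_j\to q_j$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:ring}}\label{pf:ring}
Let $n=2m$, $A=\{1,\dots,m\}$, and $J=\{m+1,\dots,2m\}$. Then $|\partial A|=2$ and $\delta_{i,m+l}=m-1-|i-l|$. The matrix in Theorem~\ref{thm:cut} is $z^{m-1}[z^{-|i-l|}]_{i,l\le m}$, and
\[
\det[z^{-|i-l|}]_{i,l\le m}=(1-z^{-2})^{m-1}\ne0 .
\]
Both lower bounds follow.

For the upper bounds, set $L_j^{(s)}=0$ for $s\le0$, read node indices modulo $n$, and define
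\[
E_i^{(t)}=\sum_{j\ne i}L_j^{(t+1-d(i,j))},\qquad\mu_i^{(t)}=L_i^{(t)}+E_i^{(t-1)}=\sum_jL_j^{(t-d(i,j))}.
\]
Then $S_{i,t}=S_{i,t-1}+L_i^{(t)}+E_i^{(t)}$. A node at distance $d$ from $i$, with $0<d<m$, is at distances $d-1$ and $d+1$ from the two neighbors of $i$. The opposite node $i+m$ is at distance $m-1$ from both. Hence
\begin{equation}\label{eq:ringrec}
E_i^{(t)}=\mu_{i-1}^{(t)}+\mu_{i+1}^{(t)}-2L_i^{(t-1)}-E_i^{(t-2)}-L_{i+m}^{(t-m+1)}+L_{i+m}^{(t-m-1)}.
\end{equation}

In round $t$, node $i$ sends $\mu_i^{(t)}$ to both neighbors. In addition, each LLR is relayed to the opposite node, clockwise from even nodes and counterclockwise from odd nodes. The value $L_{i+m}^{(t-m+1)}$ then reaches $i$ in round $t$. By induction, every node can evaluate~\eqref{eq:ringrec} and obtains $S_{i,t}$ exactly.

A link can lie on the routes of $m$ consecutive sources, of which at most $\lceil m/2\rceil=\lceil n/4\rceil$ use its direction. The width is thus at most $\lceil n/4\rceil+1$. If the LLRs take $q$ values, then $\mu_i^{(t)}$ is a sum of at most $n$ of these values and has at most $(n+1)^q$ possibilities. This gives the bound on the rate.\hfill$\square$

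\subsection{Proof of Theorem~\ref{thm:scalar}}\label{pf:scalar}
\emph{First part.} Let $\sim$ denote adjacency in a spanning tree, and let $d'$ be the distance in that tree. Starting from zero messages, node $j$ sends to each tree neighbor $i$
\[
\mu_{j\to i}^{(t)}=L_j^{(t)}+\sum_{l\sim j,\ l\ne i}\mu_{l\to j}^{(t-1)} .
\]
By induction, this is the sum of $L_l^{(t-d'(j,l))}$ over the nodes $l$ on $j$'s side of the edge. By accumulating $L_i^{(t)}+\sum_{j\sim i}\mu_{j\to i}^{(t)}$, node $i$ obtains the statistic $S_{i,t}$ of the tree. This is optimal if $G$ is the tree. In general, by Theorem~\ref{thm:opt}, the logarithm of its limiting price is $\sum_jw_jd'(i,j)-(w-w_i)$.

Let $F(i)=\sum_jw_jd(i,j)$, so that $\log C_i^*=F(i)-(w-w_i)$. Choose a node $c$ minimizing $F$, and use a shortest-path tree rooted at $c$. The triangle inequality gives $w\,d(i,c)\le F(i)+F(c)$. Therefore
\[
\sum_jw_jd'(i,j)\le w\,d(i,c)+F(c)\le3F(i),
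\]
and the logarithm of the limiting price is at most $3\log C_i^*+2w$.

\emph{Second part.} Fix integers $r$ and $q\ge2$. The graph has two identical halves. Each half has a \emph{terminal} for each word $x\in[q]^q$ and a \emph{hub} for each pair $(c,a)\in[q]^2$. Terminal $x$ is joined to each hub $(c,x_c)$ by its own path of length $r$. Each left hub is joined to its right copy by one edge, called a \emph{bridge}. Only the left terminals are informative. They have identical Gaussian shifts, with LLRs of variance $2D$.

For a right terminal $i$ and a left terminal $j$, let $M_{ij}=1$ if their words agree in some coordinate, and $M_{ij}=0$ otherwise. In the first case, $\delta_{ij}=2r$. In the second, a shortest route visits one further terminal, and $\delta_{ij}=4r$. Hence
\begin{equation}\label{eq:Cstar}
\log C_i^*=2rw\big(1+(1-1/q)^q\big)\le2rw(1+e^{-1}).
\end{equation}
With $\mathbf J$ denoting all-ones matrices, $M=\mathbf J_{q^q}-(\mathbf J_q-\mathbf I_q)^{\otimes q}$. Thus $M$ has the eigenvalue $-(q-1)^{q-2}$ with multiplicity at least $\binom q2(q-1)^2$.

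Let $\mathbf x$ collect the LLRs of the left terminals in the $2r$ rounds $t-4r+1,\dots,t-2r$. Given all other samples, the vector of the $S_{i,t}$ over the right terminals is $\tilde M\mathbf x$ plus a constant, where $\tilde M=[M\ \cdots\ M]$ has $2r$ blocks. The right half learns about $\mathbf x$ only through at most $4rkq^2$ linear forms, sent over the bridges in the last $4r$ rounds. Given these forms as well, $\mathbf x$ has covariance $2D\Pi$, where $\Pi$ is an orthogonal projection of corank at most $4rkq^2$.

Let $\mathsf m_i$ be the conditional variance of $S_{i,t}$ given the information of node $i$. Further conditioning can only reduce it, and the singular values of $\tilde M$ are $\sqrt{2r}$ times those of $M$. So
\[
\sum_i\mathsf m_i\ge2D\|\tilde M\Pi\|_F^2\ge2D\cdot2r\bigg[\binom q2(q-1)^2-4rkq^2\bigg](q-1)^{2q-4}.
\]
As $q\to\infty$ with $r$ and $k$ fixed, the right side is $2D\cdot2r\,(e^{-2}/2-o(1))\,q^{2q}$. There are $q^q$ right terminals, so one of them satisfies, for infinitely many $t$,
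\[
\mathsf m_i\ge2D\cdot2r\,(e^{-2}/2-o(1))\,q^q .
\]

For Gaussian shifts, the LLR of a linear observation is the conditional mean of $S_{i,t}$ up to an additive constant. It is Gaussian with variance $V=\mathsf{Var}(S_{i,t})-\mathsf m_i$. The Neyman-Pearson error is $\Phi(\Phi^{-1}(1-\epsilon)-\sqrt V)$, where $\Phi$ is the standard normal distribution function. The Bayes risk is asymptotic to a constant times $e^{-V/8}/\sqrt V$. Both errors decrease in $V$. As $V\to\infty$, lowering $V$ by a constant $\mathsf m$ multiplies them by $e^{\mathsf m/2}$ and $e^{\mathsf m/8}$, respectively.

Here $w=q^qD$ in the first case and $w=q^qD/4$ in the second. In both cases, the limit superior of the price is therefore at least
\[
C_i^*\exp\{2rw(e^{-2}/2-o(1))\}.
\]
Now $e^{-2}/2>0.067$, while $0.04(1+e^{-1})<0.055$. In view of~\eqref{eq:Cstar}, the claim follows by taking $r\ge50K$ and then $q$ large.\hfill$\square$

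\subsection{Proof of Theorem~\ref{thm:var}}\label{pf:var}
Let only one end of the path be informative, with LLR $L$. By the lower bound in Theorem~\ref{thm:opt}, which uses no moments, the price at the other end is at least $\err(h_{t-1})/\err(h_t)$.

Choose integers $t_1<t_2<\cdots$, with $t_1\ge3$, and put $y_l=\sqrt{t_l}\log^2t_l$. Let them grow so fast that $y_{l-1}\le\log t_l$. Define $p_l$ by $(1-p_l)^{t_l-1/2}=\epsilon$, so that $p_l\sim\log(1/\epsilon)/t_l$. Under $P_0$, let $L=-y_l$ with probability $p_l-p_{l+1}$. Put the remaining mass at the positive point $y_+$ for which $\E_0e^L=1$, and set $dP_1=e^LdP_0$. All moments of order $a<2$ are finite, since $\sum_lp_ly_l^a<\infty$.

Fix a large $l$, and write $t=t_l$. Call a sample a \emph{jump} if $L\le-y_l$, which has probability $p_l$. Conditioned on not being a jump, $L$ lies in $[-\log t,y_+]$ and has a mean $\bar y_l\le y_+$. By Hoeffding's inequality, a sum of at most $t$ such variables deviates from its mean by more than $y_l/8$ with probability $e^{-\Omega(\log^2t)}=o(p_l)$.

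At time $t$, consider deciding $\mathcal H_0$ when $h_t\le t\bar y_l-y_l/2$. If there is a jump, replacing all jumps by independent non-jumps raises $h_t$ by at least $y_l-\log t$. The probability of having a jump and deciding $\mathcal H_1$ is therefore $o(p_l)$. The type-I error is at most
\[
(1-p_l)^t+o(p_l)=\epsilon\sqrt{1-p_l}+o(p_l)<\epsilon .
\]
Hence $\err(h_t)\le e^{t\bar y_l-y_l/2}$.

At time $t-1$, the probability of no jump is $\epsilon/\sqrt{1-p_l}\ge\epsilon+\epsilon p_l/2$. Every test of level $\epsilon$ thus decides $\mathcal H_0$ on a part of this event with probability at least $\epsilon p_l/2$. Outside a set of probability $o(p_l)$, we have $h_{t-1}\ge(t-1)\bar y_l-y_l/8$ there. Consequently,
\[
\frac{\err(h_{t-1})}{\err(h_t)}\ge\frac{\epsilon p_l}4\,e^{3y_l/8-y_+}\to\infty\qquad\text{as }l\to\infty .
\]
\hfill$\square$

\begin{thebibliography}{99}
\bibitem{lalitha} A. Lalitha, T. Javidi, and A. D. Sarwate, ``Social learning and distributed hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 9, 2018.
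\bibitem{HW} B. Huang and I-H. Wang, ``On the price of decentralization in decentralized detection,'' arXiv:2409.00728, 2024.
\bibitem{scala} F. Scala, M. Carpentiero, V. Matta, and A. H. Sayed, ``Performance evaluation of social learning,'' arXiv:2606.09176, 2026.
\bibitem{carp} M. Carpentiero, F. Scala, V. Matta, and A. H. Sayed, ``A fundamental limit in decentralized decision-making,'' arXiv:2609.07479, 2026.
\bibitem{bajovic} D. Bajovi\'c, D. Jakoveti\'c, J. M. F. Moura, J. Xavier, and B. Sinopoli, ``Large deviations performance of consensus+innovations distributed detection with non-Gaussian observations,'' arXiv:1111.4555, 2011.
\bibitem{bordignon} V. Bordignon, M. Kayaalp, V. Matta, and A. H. Sayed, ``Social learning with non-Bayesian local updates,'' in \emph{Proc. EUSIPCO}, 2023.
\bibitem{bahadur} R. R. Bahadur and R. Ranga Rao, ``On deviations of the sample mean,'' \emph{Ann. Math. Statist.}, vol. 31, 1960.
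\bibitem{strassen} V. Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Information Theory}, 1962.
\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov, \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.
\bibitem{stone} C. Stone, ``A local limit theorem for nonlattice multi-dimensional distribution functions,'' \emph{Ann. Math. Statist.}, vol. 36, pp. 546--551, 1965.
\bibitem{appuswamy} R. Appuswamy, M. Franceschetti, N. Karamchandani, and K. Zeger, ``Network coding for computing: Cut-set bounds,'' arXiv:0912.2820, 2009.
\bibitem{kowshik} H. Kowshik and P. R. Kumar, ``Optimal function computation in directed and undirected graphs,'' arXiv:1105.0240, 2011.
\bibitem{pearl} J. Pearl, \emph{Probabilistic Reasoning in Intelligent Systems}. Morgan Kaufmann, 1988.
\bibitem{wong} R. T. Wong, ``Worst-case analysis of network design problem heuristics,'' \emph{SIAM J. Algebraic Discrete Methods}, vol. 1, 1980.
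\bibitem{DS} P. Diaconis and D. Stroock, ``Geometric bounds for eigenvalues of Markov chains,'' \emph{Ann. Appl. Probab.}, vol. 1, 1991.
\bibitem{levy} P. L\'evy, ``Sur les s\'eries dont les termes sont des variables \'eventuelles ind\'ependantes,'' \emph{Studia Math.}, vol. 3, 1931.
\end{thebibliography}

\end{document}
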